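\documentclass[11pt]{amsart}
\usepackage[a4paper,centering,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Kb}{\overline{K}}

\begin{document}
\title[Dimensional estimates by the polynomial method]{Dimensional estimates for subvarieties of linear algebraic groups by the polynomial method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\leq\GL_n$ be a connected, almost simple linear algebraic group of dimension $\delta$ over an arbitrary field $K$, and let $A$ be a finite generating set of $G(K)$ containing the identity. We give a short proof that every subvariety $V\subseteq G$ of dimension $d$ satisfies
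\[
|A\cap V(\Kb)|\leq(2\delta)^{d}\deg(V)\,|A^{\delta^{2}}|^{d/\delta}.
\]
This implies the main theorem of Bajpai, Dona and Helfgott, in which the leading constant is doubly exponential in $d$ and the power of $A$ is exponential in $n^2$.

The proof shows that the points of $A$ are isolated solutions of a system of polynomial equations of low degree, and then applies B\'ezout's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

A generating set of a simple algebraic group cannot crowd onto a subvariety unless it grows quickly under multiplication. A \emph{dimensional estimate} makes this principle quantitative. For an algebraic group $G\leq\GL_n$ over a field $K$, a finite set $A\subseteq G(K)$ and a subvariety $V\subseteq G$, it reads
\begin{equation}\label{eq:dimest}
|A\cap V(\Kb)|\leq C_{1}|A^{C_{2}}|^{\dim(V)/\dim(G)},
\end{equation}
with constants independent of $A$ and $K$. Here $A^{k}=\{a_1\cdots a_k:a_i\in A\}$, and $A^0$ consists of the identity $e$.

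\subsection{Context: Earlier proofs}
\subsubsection{Subgroups and approximate subgroups}
Larsen and Pink \cite{LP11} proved \eqref{eq:dimest} for sufficiently general finite subgroups, and Hrushovski and Wagner \cite{HW08} recast their argument in model theory. For sets that are not subgroups, Helfgott \cite{Hel08,Hel11} treated tori and other particular varieties, and Hrushovski \cite{Hru12} obtained a qualitative general statement. Breuillard, Green and Tao \cite{BGT11} and Pyber and Szab\'o \cite{PS16} then proved estimates for all $V$, on the way to the product theorem for groups of Lie type.

\subsubsection{Explicit constants}
The work closest to ours is that of Bajpai, Dona and Helfgott \cite{BDH23}, which follows their paper \cite{BDH21}. Let $G$ be connected and almost simple, of dimension $\delta$ and rank $r$, let $A\ni e$ generate $G(K)$, and let $d=\dim(V)$. Their main theorem \cite[Thm.~1.1]{BDH23} states that, if $|K|\geq r+n\deg(G)$, then \eqref{eq:dimest} holds with
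\begin{equation}\label{eq:bdh}
C_{1}\leq(2\delta\deg(V))^{\delta^{d}},\qquad C_{2}\leq n^{n^{2}+3}.
\end{equation}
For untwisted classical groups it states the same over every field, with $C_2\leq n^{2}2^{n^{2}+1}$. The method is adapted to finite subgroups in \cite{BD24}.

The general proofs known to us all count points along the fibres of multiplication maps $V\times V'\to\overline{VgV'}$. To get explicit constants in this way, one has to bound the degrees of images, of fibres, and of the loci where fibres are too large, and then carry these bounds through an induction. One also needs \emph{escape from subvarieties} \cite{EMO05} to find the elements $g$. Becker and Breuillard \cite[Lem.~3.1]{BB25} have since given a short proof of the escape step.

\subsection{Results. Dependency on the dimension and the degree}
We prove the following by a different route.

\begin{theorem}\label{th:main}
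Let $G\leq\GL_n$ be a connected, almost simple linear algebraic group of dimension $\delta$, defined over a field $K$. Let $A\subseteq G(K)$ be a finite set that contains $e$ and generates $G(K)$ as a semigroup. Then, for every subvariety $V\subseteq G$ of dimension $d$ defined over $\Kb$,
\[
|A\cap V(\Kb)|\leq(2\delta)^{d}\deg(V)\,|A^{\delta^{2}}|^{d/\delta}.
\]
In particular, \eqref{eq:dimest} holds with $C_1\leq(2\delta\deg(V))^{\delta^d}$ and $C_2\leq\min\{n^{n^2+3},\,n^22^{n^2+1}\}$.
\end{theorem}

\emph{Remarks on the statement.}
Nothing is assumed about $|K|$, and the untwisted classical groups are among the groups allowed (\S\ref{ss:groups}). Hence Theorem~\ref{th:main} contains both parts of \cite[Thm.~1.1]{BDH23}.

The linear dependence on $\deg(V)$ cannot be improved. If $A=\SL_2(\Fq)$ and $V$ is a union of $D$ cosets $gU$ of the upper unitriangular group $U$, with $g\in A$, then $d=1$, $\deg(V)=D$ and $|A\cap V|=Dq\geq D|A|^{1/3}$.

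\smallskip
\emph{Remarks on the method of proof.}
For a set $S\subseteq G$, let $\cl_t(S)$ be the set of common zeros in $G$ of all polynomials of degree at most $t$ that vanish on $S$. Take $t$ to be about $2\delta|A^{\delta^2}|^{1/\delta}$. There are three steps.

(a) Counting coefficients shows that $\cl_t(A^{\delta^2})\neq G$.

(b) Matrix multiplication is linear in each factor, so $\cl_t(S)\cl_t(T)\subseteq\cl_t(ST)$, \emph{with the same $t$ on both sides}. If $\cl_t(A)$ contained a curve through a point of $A$, products of translates of that curve would force $\cl_t(A^{\delta^2})=G$. So the points of $A$ are isolated in $\cl_t(A)$.

(c) B\'ezout's theorem now gives $|A\cap V|\leq\deg(V)\,t^{d}$.

No points are counted on fibres, and the degrees of the varieties met in (b) play no role. This is why we need no exceptional loci, no degree bounds for images or preimages, and no Lie algebras. It also lets us replace escape from subvarieties by a short argument with a chain of connected subgroups.

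Several ingredients come from elsewhere. The operator $\cl_t$ is the finite degree Zariski closure of Nie and Wang \cite{NW15}, and (a) is the usual first step of the polynomial method, as in \cite{Dvi09}. Step (c) is a standard form of B\'ezout's inequality; compare \cite{HS80}. Translating an auxiliary polynomial and studying the stabilizer of a component of the common zero set is the strategy of the zero estimates of Masser and W\"ustholz \cite{MW81} and Philippon \cite{Phi86}. The stabilizer argument that raises the dimension in (b) is that of \cite[Lem.~4.5]{LP11}, and a condition on normalized subgroups like the one in Lemma~\ref{le:normal} is used in \cite{PS16}. What we believe to be new is the use of $\cl_t$ on product sets to prove \eqref{eq:dimest}.

\subsection{Applications}
If $A$ is as in Theorem~\ref{th:main} and $A^2$ is covered by $\kappa$ left translates of $A$, then $|A^k|\leq\kappa^{k-1}|A|$, and so
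\[
|A\cap V(\Kb)|\leq(2\delta\kappa^{\delta})^{d}\deg(V)\,|A|^{d/\delta}.
\]
The diameter bounds in \cite[\S5]{BDH23} use an estimate for $A^m\cap V$. We prove one in Theorem~\ref{th:general}, since it takes no extra work, but we do not revisit those bounds.

\section{Basic tools and preliminaries}\label{se:prelim}

We fix our conventions, state the classical results that we use, and prove two lemmas on subgroups.

\subsection{Varieties}
A \emph{variety} is a Zariski-closed subset of the matrix space $\Mat_n(\Kb)$, not necessarily irreducible. From now on we write $V$ for $V(\Kb)$. The \emph{degree} of a variety is the sum of the degrees of all its irreducible components, as in \cite{BDH23}. A point $x\in V$ is \emph{isolated} in $V$ if $\{x\}$ is a connected component of $V$. Polynomials are in the $n^2$ matrix entries, with coefficients in $\Kb$.

We need B\'ezout's theorem only for hypersurfaces \cite[Thm.~I.7.7]{Har77}. If $V$ is irreducible and $P$ is a polynomial of degree at most $t$ that does not vanish identically on $V$, then $V'=V\cap\{P=0\}$ satisfies
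\begin{equation}\label{eq:bezout}
\dim(V')<\dim(V),\qquad\deg(V')\leq t\deg(V).
\end{equation}

\subsection{Linear algebraic groups}\label{ss:groups}
Our terminology, including ``defined over $K$'', is that of \cite{Bor91}. A connected group is \emph{almost simple} if it is non-abelian and its only connected closed normal subgroups are $\{e\}$ and itself. Throughout, $G\leq\GL_n$ is such a group, defined over $K$, of dimension $\delta$ and rank $r$. It is irreducible and semisimple, with $\delta\geq3$ and $r<\delta$. Since $G=[G,G]\leq\SL_n$, it is closed in $\Mat_n$.

The \emph{untwisted classical groups} of \cite[\S2.4]{BDH23} are $\SL_{r+1}$, $\Sp_{2r}$ ($r\geq2$) and, in characteristic $\neq2$, $\SO_{2r+1}$ ($r\geq3$) and $\SO_{2r}^{+}$ ($r\geq4$), in specified matrix realizations. They are connected and semisimple, with irreducible root systems $A_r$, $C_r$, $B_r$, $D_r$, so all of them are almost simple in the above sense. (The orthogonal groups are set apart in \cite{BDH23} because their groups of $\Fq$-points have a normal subgroup of index $2$. This does not affect the almost simplicity of the algebraic group.)

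Each $\sigma\in\Aut(\Kb/K)$ acts on $G$ entry by entry. It is a homeomorphism and a group automorphism, and it fixes $G(K)$ pointwise. We call a subset of $G$ \emph{invariant} if every such $\sigma$ maps it onto itself. When $K$ is finite, an invariant closed subgroup is defined over $K$ \cite[AG.14.4]{Bor91}.

\subsection{Subgroups normalized by $K$-points}
We quote three standard facts.
\begin{enumerate}[(F1)]
\item If $K$ is infinite, then $G(K)$ is dense in $G$ \cite[Cor.~18.3]{Bor91}.
\item There are a simply connected, almost simple group $\widetilde G$ and an isogeny $\pi:\widetilde G\to G$, both defined over $K$ \cite[Prop.~2.10]{PR94}. If $K=\Fq$ with $q\geq4$, then $\widetilde G(\Fq)$ is perfect and is simple modulo its centre, which has order at most $r+1$ \cite[Thm.~24.17, Cor.~24.13, Table~24.2]{MT11}. Thus each proper normal subgroup of $\widetilde G(\Fq)$ is central, and has at most $r+1$ elements.
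\item Every connected linear algebraic group $H$ over $\Fq$ satisfies\footnote{See \cite[Lem.~3.5]{Nor87}. For any prime power $q$ this can be read off from the order formulas. By Lang's theorem the unipotent radical $U$ contributes a factor $q^{\dim(U)}$. The formula for the reductive group $H/U$ \cite[\S2.9, \S3.3]{Car85} then expresses $|H(\Fq)|$ as a product of $\dim(H)$ factors $q-\zeta$, where each $\zeta$ is $0$ or a root of unity.}
\[
(q-1)^{\dim(H)}\leq|H(\Fq)|\leq(q+1)^{\dim(H)}.
\]
\end{enumerate}
They are used only in the next lemma.

\begin{lemma}\label{le:normal}
Assume $|K|>2\delta$. If $H\neq\{e\}$ is an invariant, connected, closed subgroup of $G$ normalized by $G(K)$, then $H=G$.
\end{lemma}

\begin{proof}
If $K$ is infinite, the normalizer of $H$ is closed, and dense by (F1). So $H$ is normal, and $H=G$.

Let $K=\Fq$. The identity component of $\pi^{-1}(H)$ is invariant, is normalized by $\widetilde G(\Fq)$, and has the same dimension as $H$. We may therefore assume that $G=\widetilde G$. Now $H(\Fq)$ is a normal subgroup of $G(\Fq)$, and by (F3) it has at least $q-1\geq2\delta>r+1$ elements. By (F2), $H(\Fq)=G(\Fq)$. If $H\neq G$, then (F3) gives $(q-1)^{\delta}\leq(q+1)^{\delta-1}$, whence
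\[
2\delta\leq q-1\leq\Bigl(1+\frac{2}{q-1}\Bigr)^{\delta-1}\leq\Bigl(1+\frac1\delta\Bigr)^{\delta-1}<3,
\]
a contradiction.
\end{proof}

\subsection{Escape from subgroups}
For the rest of the paper, $A\subseteq G(K)$ is a finite set that contains $e$ and generates $G(K)$ as a semigroup. Note that $A^j\subseteq A^{j+1}$.

\begin{lemma}\label{le:escape}
Assume $|K|>2\delta$. Let $C\subseteq G$ be an invariant connected set with $e\in C$ and $C\neq\{e\}$. Then, for every proper closed subgroup $L$ of $G$, there is a $g\in A^{\delta-1}$ such that $gCg^{-1}\not\subseteq L$.
\end{lemma}

\begin{proof}
Let $H_j$ be the smallest closed subgroup containing $gCg^{-1}$ for all $g\in A^{j}$. We have to show that $H_{\delta-1}=G$. The group $H_j$ is invariant because the sets $gCg^{-1}$ are. It is connected because these sets are connected and contain $e$, and so lie in its identity component. Moreover $\dim(H_0)\geq1$, and
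\[
aH_ja^{-1}\subseteq H_{j+1}\qquad\text{for all }a\in A,\text{ including }a=e.
\]
If $\dim(H_{j+1})=\dim(H_j)$, all these inclusions are equalities, by connectedness. Then $H_j$ is normalized by $A$, hence by $G(K)$, and $H_j=G$ by Lemma~\ref{le:normal}. So the dimension of $H_j$ increases at every step until $H_j=G$, and this takes at most $\delta-1$ steps.
\end{proof}

\section{Closures of bounded degree}\label{se:closure}

For an integer $t\geq1$ and a set $S\subseteq G$, define
\[
\cl_t(S)=\{x\in G:\ P(x)=0\text{ for every polynomial $P$ with $\deg(P)\leq t$ and $P|_S=0$}\}.
\]
This is a subvariety of $G$ containing $S$, and it increases with $S$. If $S\subseteq G(K)$, then $\cl_t(S)$ is invariant, since $\Aut(\Kb/K)$ permutes the polynomials in the definition.

We need three properties, one for each step of the outline in \S\ref{se:intro}.

\begin{lemma}\label{le:proper}
If $S\subseteq G$ is finite and $t\geq\delta\lfloor|S|^{1/\delta}\rfloor$, then $\cl_t(S)\neq G$.
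\end{lemma}

\begin{proof}
The matrix entries generate the function field of $G$, so some $\delta$ of them are algebraically independent on $G$. Let $u=\lfloor|S|^{1/\delta}\rfloor$, and consider the monomials in these $\delta$ entries with all exponents at most $u$. They have degree at most $t$, they are linearly independent on $G$, and there are $(u+1)^\delta>|S|$ of them. Hence some linear combination of them vanishes on $S$ but not on all of $G$.
\end{proof}

\begin{lemma}\label{le:product}
For all $S,T\subseteq G$ we have $\cl_t(S)\cl_t(T)\subseteq\cl_t(ST)$.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial of degree at most $t$ vanishing on $ST$. For $x\in S$, the polynomial $y\mapsto P(xy)$ has degree at most $t$ and vanishes on $T$, hence on $\cl_t(T)$. So, for $y\in\cl_t(T)$, the polynomial $x\mapsto P(xy)$ vanishes on $S$. It too has degree at most $t$, hence it vanishes on $\cl_t(S)$.
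\end{proof}

\begin{lemma}\label{le:count}
Suppose that every point of $S\subseteq G$ is isolated in $\cl_t(S)$. Then $|S\cap V|\leq\deg(V)\,t^{d}$ for every subvariety $V\subseteq G$ of dimension at most $d$.
\end{lemma}

\begin{proof}
We use induction on $d$. Since the degree is additive over components, we may assume that $V$ is irreducible and meets $S$. If $V$ is a point, the claim is clear. Otherwise $V\not\subseteq\cl_t(S)$, because $V$ is connected and contains an isolated point of $\cl_t(S)$. So there is a polynomial $P$ of degree at most $t$ that vanishes on $S$ but not on all of $V$. For $V'=V\cap\{P=0\}$, the inductive hypothesis and \eqref{eq:bezout} give
\[
|S\cap V|=|S\cap V'|\leq\deg(V')\,t^{d-1}\leq\deg(V)\,t^{d}.\qedhere
\]
\end{proof}

\section{Dimensional estimates}\label{se:dimest}

It remains to show that the points of $A$ are isolated in $\cl_t(A)$ for a suitable $t$. We work with an arbitrary power $A^m$.

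\subsection{Growth in dimension}
A single non-isolated point is enough to make the closures of higher powers fill the group.

\begin{proposition}\label{pr:growth}
Let $m\geq1$ and $t\geq2\delta$. If some $a\in A^m$ is not isolated in $\cl_t(A^m)$, then $\cl_t(A^{\delta(m+\delta-1)})=G$.
\end{proposition}

\begin{proof}
Write $X_j=\cl_t(A^j)$. Then $X_j\subseteq X_{j+1}$, and $X_iX_j\subseteq X_{i+j}$ by Lemma~\ref{le:product}.

First, $|K|>t$. Indeed, if $|K|=q\leq t$, the polynomials $x_{ij}^q-x_{ij}$ show that $X_m\subseteq G(\Fq)$; then $X_m$ is finite and all its points are isolated. Let $C$ be the connected component of $e$ in $X_ma^{-1}$. It is invariant because $X_ma^{-1}$ is, and $C\neq\{e\}$ by hypothesis. Thus Lemma~\ref{le:escape} applies to $C$.

Put $s=m+\delta-1$. We claim that, for every $j\geq0$,
\begin{equation}\label{eq:step}
X_j\neq G\quad\Longrightarrow\quad\dim(X_{j+s})>\dim(X_j).
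\end{equation}
Let $W$ be an irreducible component of $X_j$ of largest dimension. Its stabilizer
\[
L=\{x\in G:Wx=W\}=\bigcap_{w\in W}w^{-1}W
\]
is a closed subgroup, and it is proper since $W\neq G$. By Lemma~\ref{le:escape}, there is a $g\in A^{\delta-1}$ such that $C'=gCg^{-1}$ is not contained in $L$. The connected set $C'$ meets more than one of the disjoint closed cosets $Lx$, so it meets infinitely many. Hence there are infinitely many distinct translates $Wc$ with $c\in C'$. On the other hand,
\[
WC'ga=W\cdot g\cdot Ca\subseteq X_jX_{\delta-1}X_m\subseteq X_{j+s}.
\]
So $X_{j+s}$ contains infinitely many irreducible subvarieties $Wcga$ of dimension $\dim(W)$. They cannot all be components of $X_{j+s}$, and \eqref{eq:step} follows.

Starting from $X_0\ni e$ and applying \eqref{eq:step} at most $\delta$ times, we obtain $X_{\delta s}=G$.
\end{proof}

\subsection{Main theorem}
We first prove the version for $A^m$, which strengthens \cite[Thm.~4.5]{BDH23}, and then specialize it.

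\begin{theorem}\label{th:general}
Let $G$, $A$ and $V$ be as in Theorem~\ref{th:main}. Then, for every $m\geq1$,
\[
|A^{m}\cap V|\leq(2\delta)^{d}\deg(V)\,|A^{\delta(m+\delta-1)}|^{d/\delta}.
\]
\end{theorem}

\begin{proof}
Let $k=\delta(m+\delta-1)$ and $t=2\delta\lfloor|A^{k}|^{1/\delta}\rfloor\geq2\delta$. By Lemma~\ref{le:proper}, $\cl_t(A^{k})\neq G$. By Proposition~\ref{pr:growth}, every point of $A^m$ is therefore isolated in $\cl_t(A^m)$. Lemma~\ref{le:count} gives
\[
|A^m\cap V|\leq\deg(V)\,t^{d}\leq(2\delta)^d\deg(V)\,|A^k|^{d/\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $m=1$ in Theorem~\ref{th:general}. For the last assertion, we have $(2\delta)^d\deg(V)\leq(2\delta\deg(V))^{\delta^d}$ because $\max\{1,d\}\leq\delta^d$. Also $\delta^2<n^4\leq\min\{n^{n^2+3},\,n^22^{n^2+1}\}$ because $\delta<n^2$ and $n\geq2$.
\end{proof}

\section{Concluding remarks}

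\subsection{Other generating hypotheses}
The assumption that $A$ generates $G(K)$ was used once, in Lemma~\ref{le:escape}, to see that a nontrivial invariant connected closed subgroup normalized by $A$ is all of $G$. This also holds if $A$ generates a Zariski-dense subgroup, since normalizers are closed. Theorems~\ref{th:main} and~\ref{th:general} are therefore valid for every finite $A\ni e$ that generates a dense subgroup of $G$.

\subsection{Other finite groups of Lie type}
We never assumed that $G$ is split. Theorem~\ref{th:main} thus applies as it stands to the unitary groups, the orthogonal groups of minus type, the untwisted exceptional groups, and the groups of types ${}^2E_6$ and ${}^3D_4$, each realized as a matrix group over $\Fq$; compare \cite[\S6.1]{BDH23}. The Suzuki and Ree groups are not of the form $G(\Fq)$, and we make no claim about them.

\begin{thebibliography}{BDH23}

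\bibitem[BD24]{BD24}
J.~Bajpai and D.~Dona, \emph{A CFSG-free explicit Jordan's theorem over arbitrary fields}, arXiv:2411.11632.

\bibitem[BDH21]{BDH21}
J.~Bajpai, D.~Dona and H.~A.~Helfgott, \emph{Growth estimates and diameter bounds for untwisted classical groups}, arXiv:2110.02942.

\bibitem[BDH23]{BDH23}
J.~Bajpai, D.~Dona and H.~A.~Helfgott, \emph{New dimensional estimates for subvarieties of linear algebraic groups}, arXiv:2308.09197.

\bibitem[BB25]{BB25}
O.~Becker and E.~Breuillard, \emph{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.

\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BGT11]{BGT11}
E.~Breuillard, B.~Green and T.~Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. \textbf{21} (2011), 774--819.

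\bibitem[Car85]{Car85}
R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[Dvi09]{Dvi09}
Z.~Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. \textbf{22} (2009), 1093--1097.

\bibitem[EMO05]{EMO05}
A.~Eskin, S.~Mozes and H.~Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. \textbf{160} (2005), 1--30.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HS80]{HS80}
J.~Heintz and C.-P.~Schnorr, \emph{Testing polynomials which are easy to compute}, Proc. 12th ACM Symposium on Theory of Computing (1980), 262--272.

\bibitem[Hel08]{Hel08}
H.~A.~Helfgott, \emph{Growth and generation in $\SL_2(\mathbb{Z}/p\mathbb{Z})$}, Ann. of Math. \textbf{167} (2008), 601--623.

\bibitem[Hel11]{Hel11}
H.~A.~Helfgott, \emph{Growth in $\SL_3(\mathbb{Z}/p\mathbb{Z})$}, J. Eur. Math. Soc. \textbf{13} (2011), 761--851.

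\bibitem[Hru12]{Hru12}
E.~Hrushovski, \emph{Stable group theory and approximate subgroups}, J. Amer. Math. Soc. \textbf{25} (2012), 189--243.

\bibitem[HW08]{HW08}
E.~Hrushovski and F.~Wagner, \emph{Counting and dimensions}, in: Model theory with applications to algebra and analysis, Vol.~2, Cambridge University Press, 2008, 161--176.

\bibitem[LP11]{LP11}
M.~J.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem[MT11]{MT11}
G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem[MW81]{MW81}
D.~W.~Masser and G.~W\"ustholz, \emph{Zero estimates on group varieties I}, Invent. Math. \textbf{64} (1981), 489--516.

\bibitem[NW15]{NW15}
Z.~Nie and A.~Y.~Wang, \emph{Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry}, J. Combin. Theory Ser. A \textbf{134} (2015), 196--220.

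\bibitem[Nor87]{Nor87}
M.~V.~Nori, \emph{On subgroups of $\GL_n(\mathbb{F}_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem[Phi86]{Phi86}
P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), 355--383.

\bibitem[PR94]{PR94}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PS16]{PS16}
L.~Pyber and E.~Szab\'o, \emph{Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. \textbf{29} (2016), 95--146.

\end{thebibliography}
\end{document}
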